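\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\thetheorem.\arabic*)},leftmargin=*}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X^m_{n,r,v}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}

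\begin{document}
\title[Codimension four for Ricci-limit spaces]{The codimension four theorem for Ricci-limit spaces under bounded Ricci curvature and local covering geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Kong and Xu proved $C^{1,\alpha}$-compactness for uniformly Reifenberg limit spaces of manifolds with bounded Ricci curvature and local covering geometry. We replace the uniform Reifenberg condition by a lower bound on the volume of the limit space. On regular limit spaces of any dimension $m$, the set where the harmonic radius is less than $\epsilon$ has volume at most $C\epsilon^4$, and the curvature is bounded in $L^2$. Both exponents are optimal. It follows that these spaces subconverge in $C^{1,\alpha}$ outside codimension four, are $C^{1,\alpha}$-compact if $m\le3$, and have finitely many diffeomorphism types if $m\le4$. For singular limit spaces we prove corresponding estimates and a volume comparison for the Hausdorff measure.
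\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

By Anderson's extension \cite{An} of the Cheeger--Gromov convergence theorem, closed $m$-manifolds with bounded Ricci curvature and diameter are $C^{1,\alpha}$-precompact once their injectivity radii are bounded below. By \cite{Co}, it suffices that every point $x$ be \emph{$(\delta,\rho)$-Reifenberg} for a small $\delta$, that is,
\[
d_{GH}(B_s(x),B^m_s(0))\le\delta s\qquad\text{for all }0<s\le\rho .
\]
If only the volume is bounded below, singularities can form. Cheeger and Naber \cite{CN15} proved that they have codimension four, and that for $m=4$ only finitely many diffeomorphism types occur. Jiang and Naber \cite{JN} obtained the sharp estimates for the harmonic radius and the curvature.

This paper concerns the same questions for collapsed limits. Following \cite{HKRX}, a complete $n$-manifold with $|\Ric|\le n-1$ has \emph{$(r,v)$-local covering geometry} if, for every point $x$, the $r$-ball about a lift of $x$ in the universal cover of $B_r(x)$ has volume at least $vr^n$. Let $\cX$ be the set of compact limits of such manifolds that have dimension $m$ in the sense of \cite{CoN}. We write $\Vol$ for the $m$-dimensional Hausdorff measure, and put
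\[
\cX(w,D)=\{X\in\cX:\ \Vol(X)\ge w,\ \diam X\le D\}.
\]
The singular set $S(X)$ consists of the points at which some tangent cone is not $\R^m$. A point is \emph{$\delta$-almost regular} if the unit ball of each tangent cone there is $\delta$-close to $B_1^m(0)$, and $X$ is $\delta$-almost regular if all its points are. No uniform scale is involved in this condition. Fix $0<\alpha<1$. We denote by $r_X(x)$ the $C^{1,\alpha}$-harmonic radius at $x$, truncated at $1$ and equal to $0$ if there is no harmonic chart at $x$. It is a $1$-Lipschitz function.

Jiang, Kong and Xu \cite[Theorem 0.1]{JKX} extended Anderson's theorem to $\cX$. If all points of $X$ are $(\delta(n),\rho)$-Reifenberg, then $r_X\ge r_0(n,r,v,\rho,\alpha)>0$, and such spaces of bounded diameter are $C^{1,\alpha}$-compact. They observed that this fails if the Reifenberg condition is weakened to a volume bound. Our main theorem determines what holds under the volume bound.

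\begin{theorem}[almost regular limit spaces]\label{thm-main}
There is $\delta=\delta(n)>0$ such that every $\delta$-almost regular $X\in\cX$ is a Riemannian manifold with metric in $C^{1,\alpha}\cap W^{2,p}$ for all $p<\infty$, and the following hold with $C=C(n,r,v,w,\alpha)$.
\begin{enumerate}
\item\label{main-1} If $\Vol(B_1(x))\ge w>0$, then for all $\epsilon>0$
\[
\Vol\big(\{r_X<\epsilon\}\cap B_1(x)\big)\le C\epsilon^4,\qquad \int_{B_1(x)}|\Rm|^2\le C .
\]
\item\label{main-2} Let $\Vol(B_1(x))\ge w$. If $m\le3$, then $r_X(x)\ge C^{-1}$. For any $m$, if the point $x$ is $(\delta,\rho)$-Reifenberg, then $r_X(x)\ge c(n,r,v,w,\rho,\alpha)>0$.
\item\label{main-3} Any sequence of $\delta$-almost regular spaces in $\cX(w,D)$ subconverges to a space in $\cX(w,D)$, and the convergence is $C^{1,\alpha}$ outside a closed set of Hausdorff dimension at most $m-4$. For $m\le3$ these spaces form a compact set in the $C^{1,\alpha}$-topology.
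\item\label{main-4} For $m\le4$, the $\delta$-almost regular spaces in $\cX(w,D)$ have finitely many diffeomorphism types.
\end{enumerate}
\end{theorem}

The second result applies to all limit spaces. For $k\in\{2,3,4\}$ we say that $X$ satisfies $(S_k)$ if $\dim_{\cH}S(X)<m-k+1$, where $\dim_{\cH}\emptyset=-\infty$. The condition $(S_1)$ is void.

\begin{theorem}[arbitrary limit spaces]\label{thm-general}
Let $X\in\cX$ and $k\in\{1,2,3,4\}$.
\begin{enumerate}
\item\label{gen-1} $S(X)=\{r_X=0\}$, and this closed set has dimension at most $m-1$.
\item\label{gen-2} For $x\in X$, $\eta>0$ and $0<s\le t\le1$,
\[
\Vol(B_t(x))\le C(n,r,v)\,t^m,\qquad
\frac{\Vol(B_t(x))}{\Vol(B_s(x))}\le C(n,r,v,\eta)\Big(\frac ts\Big)^{m+\eta}.
\]
\item\label{gen-3} If $X$ satisfies $(S_k)$ and $\Vol(B_1(x))\ge w$, then for $0<\beta<k$, and also for $\beta=k=2$,
\[
\Vol\big(\{r_X<\epsilon\}\cap B_1(x)\big)\le C(n,r,v,w,\alpha,\beta)\,\epsilon^\beta .
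\]
\item\label{gen-4} The spaces in $\cX(w,D)$ satisfying $(S_k)$ form a Gromov--Hausdorff compact set on which $\Vol$ is continuous. Convergence in this set is $C^{1,\alpha}$ outside a closed set of dimension at most $m-k$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm-main} contains \cite[Theorem 0.1]{JKX}. If all points are $(\delta,\rho)$-Reifenberg, then $\Vol(B_\rho(x))\ge c(m)\rho^m$. Indeed, by the Reifenberg theorem of \cite{CC97} and a degree argument, a Lipschitz Gromov--Hausdorff approximation $B_\rho(x)\to\R^m$ covers $B^m_{\rho/4}(0)$. So \ref{main-2} bounds $r_X$ from below. The smoothing assertions of \cite{JKX} follow from such a bound by mollification.
\end{remark}

\begin{remark}
The exponents cannot be raised. Take a Kummer $K3$ surface with Eguchi--Hanson bubbles of size $\epsilon$, times a flat $T^{m-4}$. Collapsing a further torus factor shows that it lies in $\cX$. Its harmonic radius is of order $\epsilon$ on a set of volume of order $\epsilon^4$, and $\int|\Rm|^p\to\infty$ for $p>2$. Thus \ref{main-1} is sharp, and $C^{1,\alpha}$-compactness fails for every $m\ge4$. Next let $\mathbb Z_2$ reverse $k$ coordinates of $T^m$. Then $T^m/\mathbb Z_2$ is a limit of flat manifolds, and \ref{gen-3} fails on it for $\beta>k$.

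Two endpoints remain open. We do not know whether $\eta=0$ is allowed in \ref{gen-2}, nor whether $\beta=k\in\{1,3,4\}$ is allowed in \ref{gen-3} when $S(X)\neq\emptyset$.
\end{remark}

\begin{remark}
For manifolds with bounded Ricci curvature, \ref{main-1} and \ref{main-4} are the theorems of \cite{JN,CN15}. We apply these theorems on local covers. They do not apply on $X$, whose Ricci curvature has no a priori bound. That almost regular spaces are regular is stated in \cite[Corollary 6.1]{JKX}, and volume comparison for $\Vol$ is raised as a question in the introduction of \cite{JKX}. Naber and Tian \cite{NT} described the singularities of limits under bounded sectional curvature. Rong \cite{Ro} and Wang \cite{Wa} constructed fibrations when the base, respectively the local cover, is uniformly regular. The closest recent work is that of Si and Xu \cite{SX}. They prove a codimension four theorem for frame bundles of non-collapsed manifolds, and note that under local covering geometry the limit of the frame bundles is a $C^{1,\alpha}$-manifold off a lower dimensional set. To our knowledge, estimates on $X$ depending only on $n,r,v$ and the volume of $X$ were not known.
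\end{remark}

The main ingredients of the proof are as follows. Locally $X=Y/G$, where $Y$ is a non-collapsed limit and $G$ is a virtually nilpotent Lie group. The measure $\Vol$ corresponds to $f^{-1}\cH^n$ on $Y$, where $f$ is the volume density of the orbits. The difficulty is that $f$ may be very small, and that $X$ might collapse further at small scales. We introduce a \emph{multiplicity} $N(z,s)$, which turns out to be comparable to $s^m/\Vol(B_s)$. It is monotone on cones, and this substitutes for Bishop--Gromov comparison. At most scales $Y$ is close to a cone on which the Lie algebra of $G$ acts by translations and by $l$ independent rotations. If $l=0$, the estimates on $Y$ descend to $X$ with a loss polynomial in $N$. If $l\ge1$ and $X$ is regular, a topological argument shows that the axis of rotation has codimension at least $l+5$. The weight $f^{-1}$ uses up $l$ of these codimensions. Since $5>4$, the sum over all scales converges, and the sharp exponent survives.

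Section 1 contains preliminaries. Section 2 introduces the multiplicity, and Section 3 treats the case $l=0$. The topological argument is in Section 4, and the summation over scales is in Section 5. The theorems are proved in Section 6, except for the case $m=4$ of \ref{main-4}, which is in Section 7.

\section{Preliminaries}

\subsection{Non-collapsed limit spaces}
Let $(Y,y)$ be a pointed limit of $n$-manifolds with $|\Ric|\le n-1$, whose $50$-balls about the base points are relatively compact and whose unit balls there have a uniform lower volume bound. Let $V(z,s)$ be $\cH^n(B_s(z))$ divided by the volume of a hyperbolic $s$-ball, and let $\cR(Y)=\{r_Y>0\}$. We use the following local results.

\begin{theorem}[\cite{An,Co,CC96,CC97,CN15,JN}]\label{thm-known}
For $z\in B_{10}(y)$ and $s\le 1$ the following hold, with constants depending on $n$, $\alpha$ and the volume bound.
\begin{enumerate}
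\item $V(z,s)\in[c,1]$ is non-increasing in $s$, and continuous under convergence of such spaces. The segment and Poincar\'e inequalities hold.
\item\label{known-2} There is $\epsilon_0(n)>0$ such that $V(z,s)\ge1-2\epsilon_0$ implies $r_Y(z)\ge cs$. On $\cR(Y)$ the metric is $W^{2,p}$ for all $p<\infty$, and $|\Ric|\le n-1$ a.e. Convergence of such spaces is $C^{1,\alpha}$ on compact regular subsets of the limit. The set $\cR(Y)$ meets each connected open set in a connected dense subset.
\item\label{known-3} $\cH^n(\{r_Y<t\}\cap B_s(z))\le Cs^{n-4}t^4$ and $\int_{B_s(z)\cap\cR(Y)}|\Rm|^2\le Cs^{n-4}$. The singular set has dimension at most $n-4$.
\item\label{known-4} A blow-up limit on which $s^{-n}\cH^n(B_s(z))$ is constant is a metric cone with vertex $z$. It splits as $\mathbb E\times C_0$, where $\mathbb E$ is Euclidean and the cone $C_0$ contains no line. Its vertices form $\mathbb E\times\{o\}$, and its isometries preserve the splitting.
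\end{enumerate}
\end{theorem}

\subsection{Local covers and their blow-ups}
Let $(M_i,x_i)\to(X,x)$ be a sequence defining $X\in\cX$. By the generalized Margulis lemma \cite{KW}, there is $R=R(n,r)<\min\{r,1\}/2$ such that the image $\Gamma_i$ of $\pi_1(B_R(x_i))\to\pi_1(B_r(x_i))$ has a nilpotent subgroup of step $\le n$ and index $\le C(n)$. We rescale once and for all so that $R=100$. Let $\widehat U_i$ be a component of the preimage of $B_R(x_i)$ in the universal cover of $B_r(x_i)$, with its length metric. By Xu's precompactness theorem (see \cite[\S1.3]{JKX}), a subsequence converges:
\[
\begin{CD}
(\widehat U_i,\hat x_i,\Gamma_i)@>GH>>(Y,y,G)\\
@VVV @VV\pi V\\
(B_R(x_i),x_i)@>GH>>(Y/G,x).
\end{CD}
\]
Replace $Y$ by the closure of the component of $G\cdot B_{100}(y)$ containing $y$, and $G$ by the group that the stabilizer of this component induces on it. Then $\cR(Y)$, taken inside the component, is connected, and $B_{10}(x)\subset X$ is isometric to the corresponding ball in $Y/G$. We call $(Y,y,G)$ a \emph{local cover} of $X$.

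From now on $c,C>0$ depend only on $n,r,v,\alpha$ and the indicated parameters, and $a\asymp b$ means $ca\le b\le Ca$. Centers of balls lie in $B_2(y)$, and radii are at most a small constant $s_0>0$.

A \emph{blow-up} is an equivariant limit $(Y_\infty,z,G_\infty)$ of rescaled local covers $(s_j^{-1}Y_j,z_j,G_j)$ of spaces $X_j\in\cX$, with $s_j\to0$. We suppress the factors $s_j^{-1}$. On a blow-up, $V$ denotes the Euclidean volume ratio. An equivariant tangent cone of a blow-up is again a blow-up, by a diagonal argument.

The following remarks apply to both $G$ and $G_\infty$. Isometries preserve harmonic functions. So they are $C^{2,\alpha}$ on the regular set, and by unique continuation they are determined by their restriction to any open set. By \cite[Chapter V]{MZ}, $G$ is a Lie group acting in a $C^2$ manner on $\cR(Y)$, and its compact subgroups are linearizable at fixed points. We regard its Lie algebra $\fg$ as a space of Killing fields on $\cR(Y)$. In harmonic coordinates their components are harmonic, hence of class $C^{2,\alpha}\cap W^{3,p}$.

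The group $G$ inherits an open nilpotent subgroup $G'$ of index $\le C(n)$, on which $\operatorname{Ad}$ is unipotent. Hence $G$ is unimodular, and (cf. \cite{Fu})
\begin{equation}\label{central}
\text{every compact subgroup of $G'$ centralizes the identity component $G^0$.}
\end{equation}
Let $q=\dim G$. Fix a basis $K_1,\dots,K_q$ of $\fg$ and the Haar measure that it determines. Put
\[
f=\big(\det\langle K_a,K_b\rangle\big)^{1/2}\quad\text{on }\cR(Y).
\]
This function is $G$-invariant. A zero of $f$ is fixed by a nontrivial torus. By \eqref{central} there are only countably many tori in $G$, so $f>0$ almost everywhere.

\section{Killing fields and the multiplicity of a ball}

\subsection{Convergence of Killing fields}
By \ref{known-3}, there is a constant $\tau>0$ such that each $B_s(z)$ contains a ball of radius $cs$ on which $V(\cdot,\tau s)\ge1-\epsilon_0/2$. We define a Euclidean norm on $\fg$ by
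\[
\|K\|_{z,s}^2=\frac1{\cH^n(B_s(z))}\int_{B_s(z)}\chi_s|K|^2,\qquad \chi_s=\big(V(\cdot,\tau s)-1+\epsilon_0\big)_+ .
\]
The weight $\chi_s\le1$ is invariant under isometries and supported in $\{r_Y\ge cs\}$. For convergence of Lie algebras under a lower Ricci bound, compare \cite{Za}.

\begin{lemma}\label{lem-conv}
Let $(Y_j,z_j,G_j)\to(Y_\infty,z,G_\infty)$ be a blow-up, and let $K_j\in\fg_j$ satisfy $\|K_j\|_{z_j,1}=1$. Then a subsequence converges in $C^1_{loc}(\cR(Y_\infty))$ to some $K\in\operatorname{Lie}(G_\infty)$. The norms on all balls converge, and $\exp(t_jK_j)\to\exp(tK)$ whenever $t_j\to t$. In particular, $\fg_j$ subconverges to a subspace $\fk\subset\operatorname{Lie}(G_\infty)$ of the same dimension.
\end{lemma}

\begin{proof}
The $K_j$ are bounded in $L^2(B)$ for some regular ball $B$. Let $\Omega\supset B$ be a connected finite union of relatively compact coordinate balls in $\cR(Y_\infty)$. The Killing equation $\partial_aK_b+\partial_bK_a=2\Gamma_{ab}^cK_c$ and Korn's inequality give $\|K_j\|_{W^{1,2}(\Omega)}\le C_\Omega\|K_j\|_{L^2(\Omega)}$. If the right side were unbounded, the normalized fields would subconverge in $L^2(\Omega)$ to a nonzero field with harmonic components that vanishes on $B$. This contradicts unique continuation. Schauder estimates now give a $C^1_{loc}$ limit $K$. The norms converge because the weights converge and are supported away from the singular set.

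The isometries $\exp(t_jK_j)$ move the center of $B$ by at most $C|t_j|$, so they subconverge in $G_\infty$. For small $t$, every limit agrees on an open set with the flow of $K$, and is therefore unique. These limits form a local one-parameter subgroup. The group law extends the conclusion to all $t$.
\end{proof}

Suppose that $Y_\infty$ is a cone with vertex $z$. By \ref{known-4}, each $K\in\fk$ is a sum $K^0+K^1$, where $K^0$ is a translation of $\mathbb E$ and the flow of $K^1$ fixes $z$. The function $\langle K^0,K^1\rangle$ is odd on $\mathbb E$, and $|K^1|$ is homogeneous of degree one. Therefore
\begin{equation}\label{cone-norm}
\|K\|_{z,s}^2=\|K^0\|_{z,1}^2+s^2\|K^1\|_{z,1}^2 .
\end{equation}

\begin{lemma}\label{lem-killing}
If $s_0$ is small, then the following hold for $K,K'\in\fg$.
\begin{enumerate}
\item\label{kil-1} $\|K\|_{z',s'}\asymp\|K\|_{z,s}$ if $d(z,z')\le20s$ and $s/2\le s'\le2s$.
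\item\label{kil-2} $s\|[K,K']\|_{z,s}\le C\|K\|_{z,s}\|K'\|_{z,s}$, and $\exp$ is injective on $\{\|K\|_{z,s}\le cs\}$.
\item\label{kil-3} $|K|\le C\|K\|_{z,s}$ on $B_{10s}(z)\cap\cR(Y)$. Hence $d(\exp(K)p,p)\le C\|K\|_{z,s}$ for all $p\in B_{10s}(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Arguing by contradiction with Lemma \ref{lem-conv} gives \ref{kil-1}, the bracket estimate, and the bound $|K(p)|\le C\|K\|_{p,\sigma}$ for $\sigma\le r_Y(p)$. In a connected nilpotent group, $\exp K=\exp K'$ implies $\exp(K-K')=1$. If injectivity failed, we would get fields of norm one whose periods tend to $0$. Their limit would be a nonzero field with trivial flow, which is impossible.

For \ref{kil-3}, normalize so that $s=\|K\|_{z,s}=1$. The function $V(p,\cdot)$ is monotone and bounded. So by \eqref{cone-norm} and compactness, $\|K\|_{p,\sigma/2}\le\sqrt2\|K\|_{p,\sigma}$ for all but $C$ dyadic radii $\sigma$. Hence $|K|\le C\min\{r_Y,1\}^{-1/2}$ on $B_{20}(z)$. By \ref{known-3}, $\int_{B_{20}(z)}|K|^2\le C$, and the cutoffs $\phi_t=\min\{1,(r_Y/t-1)_+\}$ satisfy $\int|K|^2|\nabla\phi_t|^2\le Ct$. Bochner's formula gives $\Delta|K|\ge-(n-1)|K|$ weakly on $\cR(Y)$. Caccioppoli's inequality with $\phi_t$, $t\to0$, shows that $|K|\in W^{1,2}_{loc}(B_{20}(z))$ and that the differential inequality holds across the singular set. Moser iteration bounds $|K|$. The last assertion follows because $|K|$ is constant on flow lines and $\cR(Y)$ is dense.
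\end{proof}

\subsection{The multiplicity}
Let $\mu_z$ be the push-forward of the Haar measure under $g\mapsto gz$. Define
\[
F(z,s)=\big(\det\langle K_a,K_b\rangle_{z,s}\big)^{1/2},\qquad
H(z,s)=\int\Big(1-\frac{d(z,\cdot)^2}{s^2}\Big)_+d\mu_z,
\]
\[
N(z,s)=s^{-q}F(z,s)H(z,s).
\]
The \emph{multiplicity} $N$ is scale invariant and independent of the basis of $\fg$.

The measure $\mu_z$ is $G$-invariant and $Y$ is doubling, so $\mu_z(B_{2s}(z))\le C\mu_z(B_s(z))$. Together with \ref{kil-1}, this shows that $F$, $H$ and $N$ change by bounded factors between comparable balls. Since $\exp$ has Jacobian one, \ref{kil-2} gives
\begin{equation}\label{haar-lower}
\operatorname{Haar}\big(\exp\{\|K\|_{z,s}<t\}\big)\asymp t^q/F(z,s)\qquad(t\le cs).
\end{equation}
By \ref{kil-3} it follows that $N\ge c$. For fixed $z$ we consider the uniformly bounded quantities
\[
\lambda(s)=\log_2\frac{F(z,s)}{F(z,s/2)},\qquad \kappa(s)=\log_2\frac{N(z,s)}{N(z,s/2)} .
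\]
In a blow-up, the normalized measures $\mu_{z_j}$ subconverge to a $G_\infty$-invariant Radon measure $\mu$ with support $G_\infty z$. On the limit we define $F,H,N,\lambda,\kappa$ by means of $\fk$ and $\mu$. Then $\lambda$ and $\kappa$ converge. Note that $\fk$ may be smaller than $\operatorname{Lie}(G_\infty)$.

\begin{lemma}\label{lem-model}
On a blow-up, let $s$ range over $2^{\mathbb Z}$.
\begin{enumerate}
\item\label{mod-1} If $V(z,\cdot)$ is constant, then $Y_\infty$ is a cone at $z$ and $\lambda(s/2)\le\lambda(s)$.
\item\label{mod-2} If $\lambda$ is also constant, then $\fk=\fa\oplus\fr$, where $\fa$ consists of the translations in $\fk$ and $\fr$ of the fields in $\fk$ fixing $z$. Moreover $F(z,s)=s^lF(z,1)$ with $l=\dim\fr$, and $\kappa\ge0$.
\item\label{mod-3} If also $\kappa=0$, then $G_\infty z=z+\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Diagonalizing \eqref{cone-norm} gives $F(z,s)^2=F(z,1)^2\prod_{i=1}^q(1-b_i+b_is^2)$ with $b_i\in[0,1]$. So $\lambda$ is non-decreasing, and strictly increasing unless all $b_i\in\{0,1\}$. This gives \ref{mod-1}, the splitting of $\fk$, and the formula for $F$.

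Let $a=\dim\fa=q-l$. The measure $\mu$ is supported in $\mathbb E=\fa\oplus\fa^\perp$ and is $\fa$-invariant. So it is the product of Lebesgue measure and a measure $\mu'$ on $\fa^\perp$, and
\[
N(z,s)=\mathrm{const}\cdot\int\big(1-|\xi|^2/s^2\big)_+^{1+a/2}\,d\mu'(\xi).
\]
This is non-decreasing in $s$. It is constant only if $\mu'$ is supported at $0$.
\end{proof}

We call the blow-ups in \ref{mod-2} \emph{conical} and those in \ref{mod-3} \emph{stationary}. On a local cover put
\[
\zeta(s)=|V(z,s)-V(z,s/2)|+|\lambda(s)-\lambda(s/2)|.
\]

\begin{definition}
A pair $(z,s)$ is \emph{$L$-conical} if $2^Ls\le s_0$ and $\zeta(2^is)\le1/L$ for all integers $|i|\le L$. It is \emph{$L$-stationary} if in addition $|\kappa(2^is)|\le1/L$ for these $i$.
\end{definition}

As $L\to\infty$, such pairs subconverge to conical, respectively stationary, blow-ups.

\begin{proposition}\label{prop-scales}
Let $\eta>0$, $L\ge1$, $j\ge0$ and $\sigma_i=2^{-i}s$.
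\begin{enumerate}
\item\label{sc-1} $N(z,\sigma_j)\le C(\eta)2^{\eta j}N(z,s)$.
\item\label{sc-2} Among the pairs $(z,\sigma_i)$, $0\le i<j$, at most $\eta j+C(\eta,L)$ are not $L$-conical. If $N(z,s)\le N_0$, at most $\eta j+C(\eta,L,N_0)$ are not $L$-stationary.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a bounded quantity $a_i\ge0$ \emph{negligible} if $\sum_{i<j}a_i\le\eta j+C(\eta)$ for all $\eta$ and $j$, uniformly in $Y,z,s$. Let $a_i$ be negligible and let $b_i\ge0$ be bounded. Suppose that for each $\epsilon>0$ there is $L$ such that $b_i\le\epsilon$ whenever $i\ge L$ and $a_{i'}\le1/L$ for all $|i'-i|\le L$. Then $b_i\le\epsilon+CL\sum_{|i'-i|\le L}a_{i'}$ for $i\ge L$, so $b_i$ is negligible.

By monotonicity, $|V(z,\sigma_i)-V(z,\sigma_{i+1})|$ is negligible. By \ref{mod-1}, compactness and the preceding remark, so is $(\lambda(\sigma_{i+1})-\lambda(\sigma_i))_+$. Since $\lambda$ is bounded, telescoping shows that $\zeta(\sigma_i)$ is negligible. By \ref{mod-2}, the negative part of $\kappa(\sigma_i)$ is then negligible. Now
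\[
\sum_{i<j}\kappa(\sigma_i)=\log_2N(z,s)-\log_2N(z,\sigma_j),
\]
which gives \ref{sc-1}. Since $N\ge c$, it also gives $\sum_{i<j}|\kappa(\sigma_i)|\le\eta j+C(\eta)+\log_2N(z,s)$. Chebyshev's inequality yields \ref{sc-2}.
\end{proof}

\section{Harmonic radius estimate on free balls}

\begin{definition}
A pair $(z,s)$, or the ball $B_s(z)$, is \emph{free} if
\[
d(\exp(K)p,p)\ge\tfrac12\|K\|_{z,s}\quad\text{for all }p\in B_{4s}(z)\text{ and all }K\in\fg\text{ with }\|K\|_{z,s}\le s .
\]
\end{definition}

By the triangle inequality it suffices to check this for $s/2\le\|K\|_{z,s}\le s$. Translations satisfy the inequality without the factor $\frac12$. So by Lemma \ref{lem-conv}, \emph{if $\fk$ consists of translations, then the approximating pairs are eventually free}. In particular, all small balls about a regular point with $f>0$ are free.

Let $(z,s)$ be free. By \ref{kil-3},
\begin{equation}\label{free-1}
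|K|\asymp\|K\|_{z,s}\quad\text{and}\quad f\asymp F(z,s)\qquad\text{on }B_{4s}(z)\cap\cR(Y).
\end{equation}
Let $p\in B_{2s}(z)$. By \ref{kil-2} and the Campbell--Hausdorff formula, $d(\exp(K)p,\exp(K')p)\ge\frac14\|K-K'\|_{z,s}$ for $K,K'$ of norm at most $cs$. So $Gp\cap B_s(p)$ contains the centers of $c(s/\sigma)^q$ disjoint $\sigma$-balls, and
\begin{equation}\label{free-2}
\mu_p(B_\sigma(p))\le C\sigma^qN(z,s)/F(z,s)\qquad(\sigma\le s).
\end{equation}

In the next lemma, the descent of the metric is analogous to \cite[\S3]{JKX}. The counting of powers is the argument of Cheeger, Gromov and Taylor \cite{CGT}.

\begin{lemma}\label{lem-free}
We have $q=n-m$. Let $(z,s)$ be free, $N=N(z,s)$, $p\in B_{2s}(z)\cap\cR(Y)$ and $\sigma=\min\{r_Y(p),s\}$.
\begin{enumerate}
\item\label{fr-1} Near $\pi(p)$, $X$ is the quotient of a $C^{1,\alpha}\cap W^{2,p}$ Riemannian $m$-manifold by a finite group of isometries fixing the point over $\pi(p)$.
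\item\label{fr-2} If $S(X)=\emptyset$, then $r_X(\pi(p))\ge c\sigma/N$.
\item\label{fr-3} If $X$ satisfies $(S_k)$, then $\cH^n(\{r_X\circ\pi<\epsilon\}\cap B_{c\sigma}(p))\le CN^9\sigma^n\min\{1,(\epsilon/\sigma)^k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that $\sigma=1$, and take the $K_a$ orthonormal for $\|\cdot\|_{z,s}$. By \eqref{free-1} and Schauder estimates, they are uniformly independent and $C^{2,\alpha}$-bounded in a harmonic chart at $p$.

\textbf{Step 1.} Let $\Sigma$ be the coordinate $(n-q)$-disc of radius $c$ through $p$ orthogonal to the orbit. The map $(\xi,u)\mapsto\exp(\sum\xi_aK_a)u$, for $|\xi|<c$ and $u\in\Sigma$, parametrizes a box about $p$ of definite size. We call the sets $\{u=\mathrm{const}\}$ plaques. Projection along the plaques is a Riemannian submersion onto $(\Sigma,h)$, where $h$ is the restriction to $\Sigma$ of the horizontal part of the metric. Thus $h$ is uniformly positive and $C^{1,\alpha}$-bounded. Solving the Dirichlet problem on small balls shows that its harmonic radius near $p$ is at least $c$.

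Parallel discs give locally isometric copies of $(\Sigma,h)$. By Fubini's theorem, the metric and the $K_a$ restrict to $W^{2,p}$ tensors on almost every such disc. For such a disc, $h$ and the invariant metric on the box are $W^{2,p}$ in the coordinates $(\xi,u)$. In particular O'Neill's formula holds almost everywhere.

\textbf{Step 2.} Every $g\in G$ with $d(gp,p)<c$ maps the plaques of a smaller box into plaques. It induces a local isometry $\bar g$ from a fixed smaller disc into $\Sigma$, which is $C^2$-bounded by the transformation law of Christoffel symbols. Let $\Phi$ be the set of these maps.

Distinct elements of $\Phi$ agree only on a nowhere dense set. So if $\bar g_1,\dots,\bar g_J$ are distinct, they take distinct values at some point near $p$. The sets $\exp\{\|K\|_{z,s}<c\}\,g_i$ are then disjoint, and their elements move $p$ by less than $1$. By \eqref{haar-lower} and \eqref{free-2},
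\[
|\Phi|\le CN .
\]
For $u,u'\in\Sigma$ within distance $c$ of $p$, we have $d_X(\pi u,\pi u')=\min_{\bar g\in\Phi}d_h(\bar gu,u')$. Hence near $\pi(p)$ the space $X$ is the quotient of $\Sigma$ by the finite group $\{\bar g:\bar gp=p\}$. Since free balls exist, an open subset of $X$ is an $(n-q)$-manifold, and so $q=n-m$. This proves \ref{fr-1}. The distance formula also shows that if $r_X(\pi u)<\epsilon\le c$, then some $\bar g\ne\mathrm{id}$ moves $u$ by less than $C\epsilon$.

\textbf{Step 3.} Suppose that $\bar g\neq\mathrm{id}$ moves $u$ by less than $C\epsilon$, where $\epsilon\le c/N$. We may choose $g$ with $gu=\bar gu$. The powers $g^i$, $0\le i\le|\Phi|$, move $u$ by at most $CN\epsilon$, so they all define elements of $\Phi$. Two of these coincide, and $\bar g$ has finite order $J\le CN$. In the coordinates of $\Sigma$ consider
\[
\psi(u')=\sum_{i<J}|\bar g^iu'-u|^2 .
\]
This function is $\bar g$-invariant. By the $C^2$-bounds it is strictly convex on a ball of radius $c$ about $u$. Comparison with $\psi(u)$ shows that it attains its minimum at a point $u_0$ with $|u_0-u|\le CN\epsilon$. So $\bar gu_0=u_0$. The tangent cone at $\pi(u_0)$ is a nontrivial finite quotient of $\R^m$, and $\pi(u_0)\in S(X)$. This proves \ref{fr-2}.

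For \ref{fr-3} we may assume $\epsilon\le c/N^2$. The fixed set of $\bar g$ near $u_0$ is a submanifold which projects into $S(X)$. By $(S_k)$ it has codimension at least $k$. Since $J\le CN$, the map $D\bar g(u_0)-I$ is bounded below by $c/N$ on some $k$-plane. By the $C^2$-bound, $\bar g-\mathrm{id}$ multiplies distances by at least $c/N$ on every parallel $k$-plane in $B_{c/N}(u)$. So $\{|\bar g-\mathrm{id}|<C\epsilon\}$ occupies at most the fraction $C(N^2\epsilon)^k$ of that ball. Covering this set by such balls and summing over $\Phi$ gives the bound $CN^{2k+1}\epsilon^k$.
\end{proof}

The next lemma refines the cone argument of \cite[Lemma 2.1]{HKRX}.

\begin{lemma}\label{lem-gap}
There is $\delta=\delta(n)>0$ with the following property. If a stationary blow-up satisfies $d_{GH}(B_1(\pi(z)),B_1^m(0))\le\delta$, then $Y_\infty=\R^n$, $l=0$ and $Y_\infty/G_\infty=\R^m$.
\end{lemma}

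\begin{proof}
By \ref{mod-3}, $Y_\infty=\R^a\times E$ and $Y_\infty/G_\infty=E/\Lambda$, where $E$ is a cone and $\Lambda$ is a compact group of isometries fixing its vertex. Take a sequence of such blow-ups with $\delta\to0$, with $a,m$ fixed and $r,v$ arbitrary. Pass to a limit $(E_i,\Lambda_i)\to(E,\Lambda)$. The quotients are cones, so $E/\Lambda=\R^m$.

Lines in $\R^m$ lift to $E$. By the splitting theorem, $E=\R^m\times E'$ and the $\Lambda$-orbits are the copies of $E'$. Since the vertex is fixed, $E'$ is a point. The renormalized limit measure on $\R^{a+m}$ is a multiple of Lebesgue measure \cite[Proposition 1.35]{CC97}, and it gives $B_s(0)$ the mass $s^n$. So $a+m=n$, that is, $l=0$. By volume convergence and \ref{known-2}, $E_i=\R^m$ for large $i$. Then $\Lambda_i\to\{1\}$ in $O(m)$, so $\Lambda_i$ is eventually trivial.
\end{proof}

We fix this $\delta$.

\begin{proposition}\label{prop-regular}
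If $\pi(z)$ is $\delta$-almost regular, then $z\in\cR(Y)$, $f(z)>0$, the isotropy group $G'_z$ is trivial, and $X$ is a $C^{1,\alpha}\cap W^{2,p}$ Riemannian manifold near $\pi(z)$. In particular $S(X)=\{r_X=0\}$.
\end{proposition}

\begin{proof}
By \ref{sc-2}, some equivariant tangent cone at $z$ is stationary. By Lemma \ref{lem-gap}, $z$ is regular, some ball about $z$ is free, and $\R^m$ is a tangent cone of $X$ at $\pi(z)$. So the finite group in \ref{fr-1} is trivial. An element of $G'_z$ therefore acts trivially on the normal space of the orbit. By \eqref{central} it also acts trivially on the tangent space of the orbit, so it is the identity.
\end{proof}

Over $X\setminus S(X)$, each orbit map $G\to Gp$ has Jacobian $f(p)$ and degree $|G_p|\le C(n)$. For $p\in B_s(z)$ we have $\mu_p(B_{2s}(z))\asymp H(z,s)$. So for Borel sets $A\subset B_s(\pi(z))\setminus S(X)$ the coarea formula gives
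\begin{equation}\label{coarea}
\Vol(A)\asymp\frac{s^{m-n}}{N(z,s)}\int_{\pi^{-1}(A)\cap B_{2s}(z)}\frac{F(z,s)}{f}\,d\cH^n .
\end{equation}
By \ref{fr-3} with $k=1$, the set $\pi^{-1}(S(X))$ is $\cH^n$-null. Also $f\le CF(z,s)$ on $B_{2s}(z)$ by \ref{kil-3}. Hence
\begin{equation}\label{vol-lower}
\Vol\big(B_s(\pi(z))\setminus S(X)\big)\ge cs^m/N(z,s).
\end{equation}

\section{Fixed point sets of limit tori}

In this section $(Y_j,z_j,G_j)\to(Y_\infty,z,G_\infty)$ is a blow-up. We first show that an orbit can lose dimension in the limit only through the shrinking of a torus.

\begin{lemma}\label{lem-subtorus}
Let $J_j\subset G_j$ be closed connected subgroups of dimension $b$ converging to $J$. Let $p_j\to p$ and $\dim Jp\le e$. Then, along a subsequence, there are tori $T_j\subset J_j$ with $\dim T_j\ge b-e$ and $\diam(T_jp_j)\to0$.
\end{lemma}

\begin{proof}
Among all subsequences and tori $T_j\subset J_j$ with $\diam(T_jp_j)\to0$, choose those of maximal dimension. Let $\mathfrak n_j$ be a linear complement of $\operatorname{Lie}(T_j)$ in $\operatorname{Lie}(J_j)$. For small $\epsilon>0$ and large $j$, the flow line through $p_j$ of every nonzero $K\in\mathfrak n_j$ leaves $\bar B_\epsilon(p_j)$. Otherwise the closures of the groups $\exp(\R K)$ would be tori with shrinking orbits, and by \eqref{central} they would enlarge $T_j$. Hence the open, symmetric, star-shaped set
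\[
\Omega_j=\{K\in\mathfrak n_j:\ d(\exp(tK)p_j,p_j)<\epsilon\text{ for }|t|\le1\}
\]
is bounded. By \eqref{central}, $Q=J^0/(J^0)_p$ is a Lie group. We take $\epsilon$ so small that no nontrivial subgroup of $Q$ keeps $p$ in $\bar B_\epsilon(p)$, and that some continuous map $\psi:Y_\infty\to\R^e$ is injective on $Jp\cap\bar B_\epsilon(p)$. Choose continuous maps $\psi_j$ on $\bar B_\epsilon(p_j)$ converging to $\psi$.

Suppose that $\dim\mathfrak n_j>e$. The Borsuk--Ulam theorem gives $K_j\in\partial\Omega_j$ with
\[
\psi_j(\exp(K_j)p_j)=\psi_j(\exp(-K_j)p_j).
\]
So $d(\exp(2K_j)p_j,p_j)\to0$. The arcs $\exp([-1,1]K_j)$ subconverge to a connected symmetric subset of $J^0$, and $\exp(2K_j)$ subconverges into $(J^0)_p$. The image of this subset in $Q$ is therefore a subgroup. Its orbit lies in $\bar B_\epsilon(p)$ and reaches distance $\epsilon$ from $p$, a contradiction.
\end{proof}

The following is the key step. Slicing by almost linear maps to exclude cones goes back to \cite{CCT,CN15}. Here only the topology of a slice and the torus action on it are used.

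\begin{proposition}\label{prop-torus}
Let $k\in\{2,4\}$, and let all $X_j$ satisfy $(S_k)$. Let $T_j\subset G_j$ be tori of dimension $l\ge1$ converging to $T$. Suppose that $Y_\infty=\R^{n-d}\times C(Z)$, $z=(0,o)$, and $T$ fixes the axis $\R^{n-d}\times\{o\}$ pointwise. Then $d\ge l+k+1$.
\end{proposition}

\begin{proof}
Take a counterexample with minimal $d$, so that $d-l\le k$. The orbits $T_jz_j$ are connected and hence shrink to $z$. Thus $T$ is a torus. It acts only on $Z$, and it is nontrivial by Lemma \ref{lem-conv}. In particular $d\ge2$.

\textbf{Step 1.} \emph{$Y_\infty$ is regular off the axis.} Let $p$ be a singular point off the axis, and let $e=\dim Tp$. Moving $Tp$ by dilations and by translations along the axis produces a topological manifold $A$ of dimension $b=n-d+1+e$. So $\cH^b(A)>0$. Since $A$ consists of singular points, $b\le n-4$. This means $e\le d-5\le l-1$. Lemma \ref{lem-subtorus} gives subtori $T_j'\subset T_j$ of dimension $l'=l-e\ge1$ whose limit $T'\subset T$ fixes $p$. As $T$ is abelian, $T'$ fixes $A$.

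We now apply Federer's dimension reduction to the closed set $\operatorname{Fix}(T')$. Suppose that the current fixed axis has dimension less than $b$. Blow up at a point off this axis where the fixed set has positive upper $\cH^b_\infty$-density. The new axis gains the radial direction and is fixed by the new limit torus, whose fixed set again has positive $\cH^b$-measure. After finitely many steps we obtain a blow-up $\R^b\times C(Z')$ whose axis is fixed by a limit of the $T_j'$. For it, $d'=n-b<d$ and $d'-l'=d-l-1\le k$. This contradicts minimality.

Hence $Z$ is a closed connected manifold with $\Ric_Z=d-2$. For $d\ge3$ its fundamental group is finite.

\textbf{Step 2.} \emph{Invariant slices.} Let $u:Y_\infty\to\R^{n-d}$ be the projection, and let $\varrho$ be the distance to the axis. Choose Lipschitz maps $(u_j,\varrho_j)$ on $B_{10}(z_j)$ that converge to $(u,\varrho)$ uniformly, and in $C^1$ near $\{\frac12\le\varrho\le2\}$. Averaging over $T_j$ makes them invariant on a neighborhood of $\bar B_5(z_j)$ and preserves both kinds of convergence. We work in this neighborhood. For $(t,t')$ near $(0,1)$ and $j$ large, $Z_j=\{u_j=t,\ \varrho_j=t'\}$ is $T_j$-invariant and diffeomorphic to $Z$.

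Fix $j$, and let $\widetilde S_j=\pi^{-1}(S(X_j))\cap\bar B_5(z_j)$. By \ref{kil-3}, the action is locally Lipschitz in the group variable. So the preimage in $\bar B_5(z_j)$ of an $\epsilon$-ball of $X_j$ is covered by the $T_j$-orbits of $C_j\epsilon^{-(q-l)}$ balls of radius $C_j\epsilon$. Therefore
\begin{equation}\label{slice-dim}
\dim_{\cH}(u_j,\varrho_j)(\widetilde S_j)\le\dim_{\cH}S(X_j)+q-l<n-l-k+1 .
\end{equation}
The right side is at most $n-d+1$, so almost every $Z_j$ misses $\widetilde S_j$. By Proposition \ref{prop-regular}, $T_j$ acts freely on such a $Z_j$. The quotient $\Sigma_j$ is a closed connected manifold of dimension $d-l-1\le3$.

If $d=2$, then $l=1$ and $\Sigma_j$ is a point. If $d\ge3$, the exact sequence
\[
\pi_2(\Sigma_j)\to\mathbb Z^l\to\pi_1(Z)\to\pi_1(\Sigma_j)\to1
\]
shows that the universal cover of $\Sigma_j$ is closed and has $b_2\ge l$. By Poincar\'e duality it must be $S^2$. So $l=1$ and $d=k=4$. The $3$-manifold $Z$ has finite fundamental group and is therefore orientable. Hence $\Sigma_j=S^2$, and the circle bundle $Z_j\to S^2$ has nonzero Euler number.

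\textbf{Step 3.} \emph{Filling the slice.} In both remaining cases $d-l\le k-1$. By \eqref{slice-dim}, the compact set $u_j(\widetilde S_j)\subset\R^{n-d}$ is null. Choose $t$ near $0$ outside it. Near $u_j^{-1}(t)\cap\{\varrho_j\le2\}$, the space $Y_j$ is a manifold on which the circle $T_j$ acts freely. On the quotient manifold, approximate $u_j$ by a smooth map, in $C^1$ near $\{\varrho_j=1\}$, and move $t$ to a regular value. Then $W_j=\{u_j=t,\ \varrho_j\le1\}$ is a compact $d$-manifold with a free circle action and boundary $Z_j\cong Z$.

If $d=2$, then $W_j/T_j$ is a compact $1$-manifold with exactly one boundary point. This is impossible. If $d=4$ and $W_j$ is orientable, then the circle bundle over $S^2$ extends over an oriented $3$-manifold. Its Euler number vanishes, contradicting Step 2.

It remains to orient $W_j$ when $d=4$ (cf. \cite{BBP} for the stability of orientability). Its normal bundle is trivial, and a neighborhood of it embeds in one of the smooth covers approximating $Y_j$. Choose these covers so that $(U_j,z_j')\to(Y_\infty,z)$. It suffices to orient $B_3(z_j')$. If this ball is not orientable, there is an orientation-reversing loop at $z_j'$ of length less than $7$. Fix a small ball $B\subset U_j$ near $\{u=0,\varrho=1\}$. Its two lifts to the orientation cover are within distance $10$ of each other.

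Transplant $\varrho$ to $U_j$ and to this cover. For large $j$, the set $\{\varrho<2\epsilon\}\cap B_{30}(z_j')$ has volume at most $C\epsilon^4$. A geodesic between the two lifts that meets $\{\varrho<\epsilon\}$ spends time at least $\epsilon$ over this set. So for a fixed small $\epsilon$, the segment inequality gives a minimal geodesic between the lifts that avoids $\{\varrho<\epsilon\}$. Closing up its projection inside $B$, we get an orientation-reversing loop. For large $j$ this loop lies in a region that embeds in the orientable manifold $\R^{n-4}\times(0,\infty)\times Z$, a contradiction.
\end{proof}

\section{Covering by free balls}

Assume $(S_k)$, and put $k^*=1,3,3,5$ for $k=1,2,3,4$ respectively. Call a pair \emph{$L$-good} if it is $L$-conical in the case $k=1$, and if it is $L$-stationary in the case $k\ge2$.

\begin{lemma}\label{lem-step}
There is a constant $C_1$ such that for each $\theta\in\{2^{-1},2^{-2},\dots\}$ the following holds for all large $L$. Let $(z,s)$ be $L$-good and not free. Let $p_i\in B_s(z)$ be $\theta s$-separated points such that all $(p_i,s)$ are $L$-good. Then $m\ge k^*$, and
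\[
\sum_i\theta^n\frac{F(z,s)}{F(p_i,\theta s)}\le C_1\theta^{k^*}.
\]
\end{lemma}

\begin{proof}
Take a sequence of such configurations with $L\to\infty$, and rescale so that $s=1$. Pass to a blow-up in which all the points $p_i$ converge. It suffices to prove the assertions in the limit, with a constant independent of $\theta$.

The limit is conical at $z$ and at each $p_i$, and stationary there if $k\ge2$. The space $\fa$ of translations in $\fk$ does not depend on the vertex, so neither does $l=q-\dim\fa$. Since the pairs are not free, $l\ge1$. By \ref{mod-2} and \ref{kil-1},
\begin{equation}\label{F-drop}
F(p_i,\theta)=\theta^lF(p_i,1)\ge c\,\theta^lF(z,1).
\end{equation}

We choose a torus $T\subset G_\infty$ fixing $z$. For $k=1$, let $T$ be the closure of $\exp\fr$, and put $\mathfrak t=\fr$. For $k\ge2$ we have $\dim G_\infty z=q-l$. So Lemma \ref{lem-subtorus} gives $l$-dimensional tori $T_j\subset G_j^0$ with shrinking orbits. Let $T$ be their limit, and put $\mathfrak t=\operatorname{Lie}(T)$.

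Take $z$ as the origin of $\mathbb E$, and note that $p_i\in\mathbb E$. A field in $\mathfrak t$ restricts to a skew-symmetric linear map $A$ of $\mathbb E$. By \eqref{central}, $A\fa=0$. Moreover $Ap_i\in\fa$. This follows from \ref{mod-2} at $p_i$ if $k=1$, and from \ref{mod-3} at $p_i$ if $k\ge2$. Thus $A^2p_i=0$, and so $Ap_i=0$. Hence $\fa$ and all the $p_i$ lie in the fixed subspace $\R^{n-d}$ of $T$ in $\mathbb E$.

Write $Y_\infty=\R^{n-d}\times C(Z)$. We claim that $d\ge l+k^*$. For $k=1$, the fields of $\fr$ are tangent to $Z$ and linearly independent almost everywhere, so $l\le d-1$. For $k\ge2$ the claim is Proposition \ref{prop-torus}, since $(S_3)$ implies $(S_2)$. The number of points $p_i$ is therefore at most $C(n)\theta^{-(n-l-k^*)}$, and \eqref{F-drop} gives the estimate. Finally, $n-m-l=\dim\fa\le n-d$ gives $m\ge k^*$.
\end{proof}

We iterate this lemma by the counting scheme of Cheeger and Naber \cite{CN13}, with the weight $F^{-1}$.

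\begin{proposition}\label{prop-cover}
Assume $(S_k)$, and let $\eta>0$ and $N(z,s)\le N_0$. Then $\{f>0\}\cap B_{2s}(z)$ is covered by countably many free balls $B_{t_\nu}(p_\nu)$, with $p_\nu\in B_{2s}(z)$ and $t_\nu\le s$, such that
\begin{equation}\label{content}
\sum_\nu\Big(\frac{t_\nu}s\Big)^{n-k^*+\eta}\frac{F(z,s)}{F(p_\nu,t_\nu)}\le C(\eta,N_0).
\end{equation}
For $k=1$ the constant does not depend on $N_0$.
\end{proposition}

\begin{proof}
Choose $\theta$ with $4C_1\le\theta^{-\eta/2}$, and then $L$ by Lemma \ref{lem-step}. Let $E_j$ be the set of $p\in B_{2s}(z)$ for which $j\ge0$ is the first index such that $(p,\theta^js)$ is free. These sets cover $\{f>0\}\cap B_{2s}(z)$. Divide $E_j$ into at most $2^j$ classes, according to the set of $i<j$ for which $(p,\theta^is)$ is $L$-good.

Fix a class $E$. Let $P_0$ be a maximal $s$-separated subset of $E$. Let $P_{i+1}$ be the union over $p\in P_i$ of maximal $\theta^{i+1}s$-separated subsets of $E\cap B_{\theta^is}(p)$. The balls $B_{\theta^js}(p)$, $p\in P_j$, are free and cover $E$. Put
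\[
\mathcal S_i=\sum_{p\in P_i}\theta^{ni}\frac{F(z,s)}{F(p,\theta^is)} .
\]
Then $\mathcal S_0\le C$. At a good index, $\mathcal S_{i+1}\le C_1\theta^{k^*}\mathcal S_i$ by Lemma \ref{lem-step}. At any other index the same holds with an extra factor $C(\theta)$, by \ref{kil-1}.

Choose $\eta'>0$ with $C(\theta)^{\eta'}\le2$. By \ref{sc-2}, at most $\eta'j+C$ indices are not good, where $C$ depends on $N_0$ only if $k\ge2$. So the sum of $\mathcal S_j$ over all classes is at most
\[
C(4C_1\theta^{k^*})^j\le C\theta^{(k^*-\eta/2)j}.
\]
Multiplying by $\theta^{(\eta-k^*)j}$ and summing over $j$ gives \eqref{content}.
\end{proof}

\section{Harmonic radius and curvature estimates in terms of the volume}

Until we know that $\Vol(S(X))=0$, we restrict $\Vol$ to $X\setminus S(X)$.

\begin{proof}[Proof of Theorem \ref{thm-general}]
By \eqref{free-1} and Proposition \ref{prop-cover} with $k=1$, we have $\int_{B_{2s}(z)}F(z,s)/f\le Cs^n$. With \eqref{coarea} and \eqref{vol-lower} this gives
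\begin{equation}\label{vol-N}
\Vol(B_s(\pi(z)))\asymp s^m/N(z,s).
\end{equation}
For radii at most $s_0$, \ref{gen-2} now follows from $N\ge c$ and \ref{sc-1}. In particular $\Vol$ is uniformly doubling at these scales. Chaining balls along geodesics extends \ref{gen-2} to all bounded radii. It also shows that $\Vol(B_1(x))\ge w$ implies $N(z,s_0)\le N_0(w)$ on local covers at all points of $B_1(x)$. So it suffices to prove \ref{gen-3} on a ball $B_{s_0}(\pi(z))$ with $N(z,s_0)\le N_0$.

Let $(p,t)$ be free, $0<\beta\le k$ and $\beta<4$. We claim that
\begin{equation}\label{free-est}
\cH^n\big(\{r_X\circ\pi<\epsilon\}\cap B_t(p)\big)\le C(\beta)N(p,t)^9\,t^n(\epsilon/t)^\beta .
\end{equation}
Let $\sigma=2^{-i}t$. By \ref{known-3}, the part of $B_t(p)$ where $\sigma\le\min\{r_Y,t\}<2\sigma$ is covered by $C(t/\sigma)^{n-4}$ balls of radius $c\sigma$ centered in it. By \ref{fr-3}, each of them contributes at most $CN(p,t)^9\sigma^n(\epsilon/\sigma)^\beta$. Summing over $i\ge0$ proves \eqref{free-est}.

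Take the covering of Proposition \ref{prop-cover} with $s=s_0$. By \ref{sc-1}, $N(p_\nu,t_\nu)\le Ct_\nu^{-\eta}$. So \eqref{coarea}, \eqref{free-1} and \eqref{free-est} give
\begin{equation}\label{final-sum}
\Vol\big(\{r_X<\epsilon\}\cap B_{s_0}(\pi(z))\big)\le C\epsilon^\beta\sum_\nu t_\nu^{\,n-\beta-9\eta}\frac{F(z,s_0)}{F(p_\nu,t_\nu)} .
\end{equation}
If $\beta<k^*$, we take $\eta=(k^*-\beta)/10$, and the sum is bounded by \eqref{content}. This covers all the exponents in \ref{gen-3}.

The function $r_X$ is $1$-Lipschitz, and balls of radius $\epsilon$ have volume at least $c(\eta)\epsilon^{m+\eta}$. So for $X\in\cX(w,D)$ satisfying $(S_k)$, and for any $\eta>0$,
\begin{equation}\label{packing}
\text{$\epsilon$-separated subsets of $\{r_X<\epsilon\}$ have at most $C(w,D,\eta)\,\epsilon^{k-m-\eta}$ points.}
\end{equation}
Taking $k=1$ and using Proposition \ref{prop-regular}, we get \ref{gen-1}. In particular $\Vol(S(X))=0$, so the restriction of $\Vol$ was harmless.

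Finally, let $X_j\in\cX(w,D)$ satisfy $(S_k)$. We use harmonic radii for an exponent larger than $\alpha$. Along a subsequence, $X_j\to X$ and $r_{X_j}$ converges uniformly to a function $r_\infty$ on $X$. On $\{r_\infty>0\}$ the convergence is $C^{1,\alpha}$, by the usual patching of harmonic charts \cite{An}. By \eqref{packing}, the closed set $\{r_\infty=0\}\supset S(X)$ has dimension at most $m-k$, and it is empty if $m<k$. By \ref{gen-3}, the sets $\{r_{X_j}<\epsilon\}$ have uniformly small volume. Hence $\Vol(X_j)\to\Vol(X)$, and $\{r_\infty>0\}$ is a nonempty open $m$-manifold. A diagonal argument now shows that $X\in\cX(w,D)$. This proves \ref{gen-4}.
\end{proof}

\begin{proof}[Proof of \ref{main-1}--\ref{main-3}]
Let $X$ be $\delta$-almost regular. By Proposition \ref{prop-regular}, $X$ and its local covers are manifolds, and $S(X)=\emptyset$. So $(S_4)$ holds and $k^*=5$. By \ref{fr-2} and \ref{known-3}, the estimate \eqref{free-est} now holds with $\beta=4$. Since $4<k^*$, \eqref{final-sum} gives the first estimate in \ref{main-1}.

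For the curvature, let $(p,t)$ be free and take the $K_a$ orthonormal for $\|\cdot\|_{p,t}$. By \eqref{free-1}, O'Neill's integrability tensor is bounded by $C\sum_a|\nabla K_a|$ on $B_{4t}(p)$. Therefore
\[
|\Rm_X|\circ\pi\le C|\Rm_Y|+C\sum_a|\nabla K_a|^2 .
\]
Each $K=K_a$ satisfies $|K|\le C$ and $|\nabla^2K|\le C|\Rm_Y|$ there. Let $\phi$ be a cutoff function for $B_t(p)\subset B_{2t}(p)$. Integration by parts gives
\[
\int\phi^4|\nabla K|^4\le C\int\phi^4|\Rm_Y||\nabla K|^2+C\int\phi^3|\nabla\phi||\nabla K|^3 .
\]
By Young's inequality and \ref{known-3}, $\int_{B_t(p)}|\nabla K|^4\le Ct^{n-4}$. So $\int_{B_t(p)}|\Rm_X|^2\circ\pi\le Ct^{n-4}$. Now \eqref{coarea} and \eqref{content} with $\eta=1$ yield
\[
\int_{B_{s_0}(\pi(z))}|\Rm_X|^2\le C\sum_\nu t_\nu^{\,n-4}\frac{F(z,s_0)}{F(p_\nu,t_\nu)}\le C .
\]

Let $m\le3$ and $r_X(x)<\epsilon\le1$. Then $B_\epsilon(x)\subset\{r_X<2\epsilon\}$. By \ref{gen-2} and \ref{main-1}, $c\epsilon^{m+1/2}\le C\epsilon^4$, which bounds $\epsilon$ from below.

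Next let $x=\pi(z)$ be $(\delta,\rho)$-Reifenberg. By Lemma \ref{lem-gap} and compactness, there is a constant $L$ such that every $L$-stationary pair $(z,s)$ with $s\le\rho$ is free and satisfies $r_Y(z)\ge s$. By Proposition \ref{prop-scales}, there is such a pair with $s\ge c(w,\rho)$ and $N(z,s)\le C(w,\rho)$. Then \ref{fr-2} completes the proof of \ref{main-2}.

Assertion \ref{main-3} is a special case of \ref{gen-4} with $k=4$. For $m\le3$ it implies \ref{main-4}.
\end{proof}

\section{Diffeomorphism finiteness in dimension four}

We follow the bubble-tree argument of \cite{AC,CN15}, using the volume ratio of the local cover as the monotone quantity. Let $X\in\mathcal X^4_{n,r,v}(w,D)$ be $\delta$-almost regular. Constants may now depend on $w$ and $D$. Since $m<k^*=5$, Lemma \ref{lem-step} and Proposition \ref{prop-scales} show that every point is the center of a free ball of radius at least $c$ and multiplicity at most $C$. By \ref{fr-2},
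\begin{equation}\label{rX-rY}
r_X\circ\pi\ge c\,r_Y .
\end{equation}

\begin{lemma}\label{lem-neck}
For each $\epsilon>0$ there is $0<\eta<\epsilon_0$ with the following property. Suppose that $s\le\eta s_0$, $V(p,s)\le1-\epsilon_0$ and $V(p,\eta s)-V(p,s/\eta)\le\eta$. Then $r_Y\ge cs$ over the annulus $\{s/4<d(\pi(p),\cdot)<4s\}$. After rescaling, this annulus is $\epsilon$-close in $C^{1,\alpha}$ to an annulus in a flat cone $\R^4/\Gamma$, where $\Gamma$ acts freely on $S^3$ and $|\Gamma|\le C$.
\end{lemma}

\begin{proof}
Let $\eta\to0$ and pass to a blow-up. It is a cone other than $\R^n$. By \eqref{free-1} the fields in $\fk$ are bounded, so by \eqref{cone-norm} they are translations. Thus $Y_\infty=\R^{n-4}\times C(Z)$. By \ref{known-3}, $Z$ is a smooth Einstein $3$-manifold, hence a spherical space form. Its fundamental group is nontrivial and of bounded order.

The axis is the singular set of $Y_\infty$, so it is a $G_\infty$-orbit. Hence $Y_\infty/G_\infty=C(Z/\Lambda)$ for a compact group $\Lambda$ of isometries of $Z$. By \eqref{rX-rY}, the quotients converge in $C^{1,\alpha}$ away from the vertex, with harmonic radius at least $c$ at unit distance from it. So $\Lambda$ is finite, acts freely, and has bounded order.
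\end{proof}

\begin{proof}[Proof of \ref{main-4} for $m=4$]
It suffices to show that any sequence $X_j$ has a subsequence of constant diffeomorphism type. Fix a small $\epsilon$ and the corresponding $\eta$. We pass to subsequences freely. Assume that $X_j$ converges, together with finitely many local covers $Y_j\to Y$ whose unit balls cover $X_j$. By \eqref{rX-rY}, the convergence is $C^{1,\alpha}$ away from the images of the singular points of the spaces $Y$.

Let $z\in Y$ be singular, let $z_j\to z$, and put $\vartheta=\lim_{t\to0}V(z,t)\le1-2\epsilon_0$. Choose a small $a$ with $V(z,a)>\vartheta-\eta/2$. By Lemma \ref{lem-neck} applied at $z_j$, there is $a'>0$ such that all singular points in $\bar B_{a'}(z)$ lie on the orbit of $z$. In particular the images of the singular points are isolated, and so they are finite in number.

Let $t_j$ be the least $t$ such that $V(p_j,t)\le\vartheta+\eta/2$ for some $p_j\in\bar B_{a'}(z_j)$. Then $t_j>0$ because $Y_j$ is a manifold, and $t_j\to0$. The points $p_j$ subconverge to a singular point, hence to the orbit of $z$. So $V(p_j,a)>\vartheta-\eta/2$ for large $j$, and Lemma \ref{lem-neck} applies at $p_j$ for all $s\in[t_j/\eta,\eta a]$. We call the union of the corresponding annuli a neck.

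To describe the region inside the neck, blow up at $(p_j,t_j)$. By the minimality of $t_j$, all points of this blow-up have density at least $\vartheta+\eta/2$. The inner region is bounded in the new scale, and we repeat the construction at its finitely many singular points. The density increases by $\eta/2$ each time, so the process ends after at most $2/\eta$ generations. Thus $X_j$ is the union of a fixed number of necks and of regions that, after rescaling, converge in $C^{1,\alpha}$ to fixed compact manifolds with boundary.

On a neck, the charts of consecutive annuli differ on their overlap by a map $C^1$-close to an isometry of $\R^4/\Gamma$. We compose successively with these isometries and interpolate, as in the neck theorem of \cite{AC}. This identifies the neck with an annulus in $\R^4/\Gamma$ by a diffeomorphism that is almost isometric and $C^2$-bounded on each rescaled dyadic piece. At the two ends these diffeomorphisms subconverge in $C^1$. So $X_j$ is obtained from fixed compact manifolds and cylinders $[0,1]\times S^3/\Gamma$ by gluing along collar embeddings that converge in $C^1$. Its diffeomorphism type is therefore eventually constant.
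\end{proof}

\end{document}
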